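\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newenvironment{pf}{\par\noindent{\bf Proof:}\ }{\hfill$\Box$\par\medskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\pF}{\mathcal{F}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\MS}{\operatorname{SS}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A Short Proof of Grinberg's Theorem\\ on the Nearby Cycles of a Polar Representation}
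\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G\,|\,V$ be a polar representation with Weyl group $W$, and let $P$ be the nearby cycles sheaf of its invariant quotient map. When $G\,|\,V$ is visible or of rank one, Grinberg proved that the Fourier transform of $P$ is the intersection homology extension of a local system of rank $|W|$. He also described $\End(P)$ as a $|W|$-dimensional quotient of the group algebra of the braid group of $W$.

We give a short proof of all parts of this theorem, valid for every polar representation. The Fourier transform of $P$ is realized as a slice of a simple perverse sheaf in one more variable. The local system is then studied by the classical Morse theory of a distance function.
\end{abstract}

\section{Introduction}

A regular semisimple orbit in a complex semisimple Lie algebra degenerates to the nilpotent cone when it is scaled towards the origin. The nearby cycles of this degeneration form the Springer sheaf. Ginzburg [Gi] and Hotta and Kashiwara [HK] showed that the Fourier transform of the Springer sheaf is an intersection homology sheaf. As a result, its endomorphisms can be read off from one local system.

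Grinberg [Gr1, Theorem 3.1] extended this picture to those polar representations $G\,|\,V$ of Dadok and Kac [DK] which are visible or of rank one. If $P$ is the nearby cycles sheaf of the quotient map and $W$ is the Weyl group of the representation, then
\begin{equation}\label{intro}
\pF P\cong \IC((V^*)^{rs},\cL),\qquad \operatorname{rank}\cL=|W|.
\end{equation}
Moreover, $\End(P)$ has dimension $|W|$ and is generated by the monodromy of the braid group of $W$, whose generators satisfy relations of Hecke type. The full statement is Theorem \ref{main} below.

The only proof we know in this generality occupies three papers. The intersection homology property is established in [Gr2], by compactifying the general fiber relative to each covector, checking Whitney conditions at infinity, and estimating stalks after several stratified deformations. The other assertions are derived in [Gr1] from Picard-Lefschetz theory. Nonstable representations need a separate discussion there, because the critical loci are not compact. A gap concerning the choice of cuts is repaired in [Gr3] by a substantial further argument. The extension to twisted coefficients in [GVX] depends on all three papers. Related intermediate extension theorems have been proved by other methods under narrower hypotheses: in [BNS] for Harish-Chandra $\mathcal D$-modules on stable visible polar representations with simple spherical Cherednik algebra, and in [LTVX] for the nearby cycles of nil-supercuspidal data on graded Lie algebras.

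Our proof has two main steps. First, we take the cone in $V\times\C$ over a general fiber, and put on it a rank one local system with generic monodromy around $V\times 0$. Its extension by zero is a simple perverse sheaf, so its Fourier transform is simple too. On a suitable open set this transform is the product of $\pF P$ with a constant sheaf. This gives the intersection homology property without any stalk estimates.

Second, we replace a linear function on the fiber by the squared distance from a remote point. This function is proper, and in the relevant range it has $|W|$ critical points, all nondegenerate and of the same index, whether or not $G\,|\,V$ is stable. The class of the lowest critical point generates all the others under monodromy. The reason is that an affine function on a segment changes sign at most once.

No compactification, stratification or system of cuts is needed, and no result of [Gr1], [Gr2] or [Gr3] is used. We rely on the structure theory of [DK], the Kempf-Ness theorem, and textbook facts on sheaves and Morse functions. The hypothesis of visibility or rank one turns out to be unnecessary.

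Several ideas are retained from Grinberg's work, with proofs supplied here. They are the description of the normals to a fiber and the inequality (\ref{bound}), the expression of stalks through half-spaces, the use of two commuting actions with a common cyclic vector, and the clustering of critical points near a reflection hyperplane. Extreme critical points and nearly straight paths appear in [Gr3]. Adding a variable to make a sheaf conic is a familiar device (see [Br], [T]), and the generic twist is the one used in Katz's middle convolution [K]. The use of distance functions goes back to Bott and Samelson [BS] and to Andreotti and Frankel [AF].

\section{Background}

{\bf Notations.}
Sheaves are objects of the bounded derived category with coefficients in $\C$, and all functors are derived. Perverse sheaves are algebraically constructible and normalized as in [BBD]. For a locally closed set $Z$, we write $M_Z$ for the extension by zero of $M|_Z$. Hermitian products are linear in the first argument. Real covectors are identified with vectors by means of $\re\ip{\;}{\;}$.

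\subsection{Micro-support and the Fourier Transform}

We write $\MS(M)$ for the micro-support of a sheaf $M$ on a manifold. It is a closed subset of the cotangent bundle which projects onto the support of $M$. The micro-support of the cone of a morphism $M\to M'$ lies in $\MS(M)\cup\MS(M')$. We use the following facts from [KS].

\begin{itemize}
\item[(S1)] $\MS(M)$ lies in the conormal bundle of a closed submanifold if and only if the cohomology sheaves of $M$ are local systems on that submanifold [KS, 5.4.4, 5.4.5].

\item[(S2)] Let $B$ be a convex open subset of a vector space. A sheaf on $Z\times B$ is a pull-back from $Z$ if and only if all covectors in its micro-support have zero $B$-component [KS, 5.4.5, 2.7.8].

\item[(S3)] Let $k$ be the inclusion of a cooriented submanifold of real codimension $q$, none of whose nonzero conormals lies in $\MS(M)$. Then $k^*M\cong k^!M[q]$ [KS, 5.4.13].

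\item[(S4)] Let $j:Z\times\R_{>0}\to Z\times\R$ be the inclusion. If the $\R$-components of covectors are ignored, every point of $\MS(j_!M)$ or $\MS(j_*M)$ is a limit of points of $\MS(M)$ [KS, 6.3.1].
\end{itemize}

Let $M$ be an $\R_{>0}$-conic sheaf on a real vector bundle. Its Fourier-Sato transform is the sheaf $M^\wedge=p_{2!}\big((p_1^*M)_{\{x\cdot y\le0\}}\big)$ on the dual bundle, where $p_1,p_2$ are the projections from the fiber product. This construction commutes with base change. All our bundles will be trivial.

\begin{itemize}
\item[(F1)] If $z$ is a coordinate on the base, then $(x,z;\,y,\eta)\in\MS(M)$ if and only if $(y,z;\,-x,\eta)\in\MS(M^\wedge)$ [KS, 5.5.5].

\item[(F2)] If $i$ is the inclusion of a real hyperplane of the fiber and $\pi$ is its transpose, then $\pi_*M^\wedge\cong(i^!M)^\wedge$ and $\pi_!M^\wedge\cong(i^*M)^\wedge[-1]$ [KS, 3.7.14].

\item[(F3)] On a complex vector space of dimension $d$, the functor $\pF M=M^\wedge[d]$ is an equivalence between the categories of $\C^*$-conic perverse sheaves on the space and on its dual ([KS, Sections 3.7, 10.3], [Br]). Here $\C^*$-conic means locally constant along $\C^*$-orbits. This property passes to perverse subquotients, so $\pF$ takes simple perverse sheaves to simple perverse sheaves.
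\end{itemize}

\subsection{Polar Representations}

Let $G$ be a connected reductive complex group with Lie algebra $\fg$, acting rationally on a vector space $V$. We may replace $G$ by its image in $GL(V)$. Let $f:V\to Q=V/\!/G$ be the quotient map, and put $E=f^{-1}(f(0))$. Write $V^s$ for the union of the closed orbits, and $V^{rs}$ for the union of the closed orbits of largest dimension. The representation is {\em polar} if, for some $v_0\in V^s$, the space $c=\{x\in V\mid \fg x\subset\fg v_0\}$ has the same dimension as $Q$. We fix such a {\em Cartan subspace} $c$.

\begin{thm}\label{dk} {\em [DK, Section 2]}

(i) We have $V^s=G\cdot c$.

(ii) The Weyl group $W=N_G(c)/Z_G(c)$ is a finite complex reflection group on $c$, and $f$ induces an isomorphism $c/W\cong Q$.

(iii) There are a compact form $K\subset G$ and a $K$-invariant Hermitian product on $V$, such that each vector of $c$ has minimal length in its orbit, and there is an orthogonal decomposition $V=c\oplus\fg c\oplus U$. The identity component $G_c$ of $Z_G(c)$ preserves $U$, and every $G_c$-orbit in $U$ has $0$ in its closure.
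\end{thm}

Put $d=\dim V$, $r=\dim c$, $n=d-r$ and $m=\dim\fg c$. Since $\fg c=\fg v_0$, a vector $v\in c$ lies in $V^{rs}$ exactly when $\fg v=\fg c$. Let $c^{reg}$ be the complement of the reflection hyperplanes in $c$, on which $W$ acts freely. Put $Q^{reg}=f(c^{reg})$ and $F_v=f^{-1}(f(v))$.

The group $G$ and its Lie algebra are stable under the Hermitian adjoint $\dagger$. Hence
$$y\perp\fg x\iff x\perp\fg y .$$
For the same reason, the antilinear map $y\mapsto\ip{\cdot}{y}$ takes orbits in $V$ to orbits in $V^*$. It also preserves closed algebraic subsets. We use it to identify $V^*$ with $V$, and $(V^*)^{rs}$ with $V^{rs}$.

By Theorem \ref{dk}(iii), for $b\in c$ and $u\in U$ we have
\begin{equation}\label{fbu}
f(b+u)=f(b),\qquad \fg u\perp c .
\end{equation}

\begin{lemma}\label{chart}
Let $v\in c\cap V^{rs}$, and let $\fm\subset\fg$ be a complement to the stabilizer $\fg_v$. Then
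$$\fm\times c\times U\to V,\qquad(\xi,b,u)\mapsto e^\xi(b+u),$$
is a chart near $(0,v,0)$, in which $V^s$ is given by $u=0$. The set $V^{rs}$ is a connected manifold of dimension $m+r$, with normal space $U$ at $v$. It is Zariski open in the irreducible variety $Y=\overline{V^s}$.
\end{lemma}
\begin{pf}
The differential at $(0,v,0)$ is bijective because $\fm v=\fg c$. Suppose the orbit of $b+u$ is closed. Then it contains $b$, so $b+G_cu\subset Gb$. As $\fg b\cap U=0$, the point $b$ is isolated in $Gb\cap(b+U)$. Since $0\in\overline{G_cu}$, this forces $u=0$.

The set $c\cap V^{rs}$ is Zariski open in $c$. Thus $V^{rs}$, $V^s$ and $Y$ all coincide with $\{u=0\}$ near $v$. It follows that $V^{rs}=G\cdot(c\cap V^{rs})$ is a connected manifold, open in $Y=\overline{G\cdot c}$. Being constructible, it is Zariski open.
\end{pf}

\begin{lemma}\label{fiber}
Let $v\in c^{reg}$.

(i) The stabilizer $G_v$ equals $Z_G(c)$. In particular $v\in V^{rs}$, and every element of $W$ is induced by an element of $K$.

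(ii) The fiber $F_v$ is connected, and $f$ is a submersion along it. The normal space to $F_v$ at $v$ is $c$. If $y$ is normal to $F_v$ at any point $x$, then $x=g(v+u)$ and $y=(g^\dagger)^{-1}b$ for some $g\in G$, $u\in U$, $b\in c$. Consequently $y\in V^s$, $|b|\le|y|$, and
\begin{equation}\label{bound}
|\ip xy|=|\ip vb|\le|v|\,|y|.
\end{equation}
\end{lemma}
\begin{pf}
(i) By (\ref{fbu}), the differential of $f$ vanishes on $c^\perp$ at the points of $c\cap V^{rs}$, and so at all points of $c$. Since $f|_c$ is \'etale at $v$, the kernel of $d_vf$ is exactly $c^\perp$. Therefore $G_v$ acts trivially on $V/c^\perp$. This means that $G_v^\dagger\subset Z_G(c)\subset G_v$, and applying $\dagger$ shows that the three groups are equal. For $w\in W$, both $v$ and $wv$ have minimal length in $Gv$, so $wv=kv$ for some $k\in K$ by [KN]. This $k$ differs from a representative of $w$ by an element of $G_v=Z_G(c)$.

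(ii) The only closed orbit in $F_v$ is $Gv$. So every orbit in $F_v$ meets the chart at $v$, in which $f$ is a submersion and $F_v=\{b=v\}$. Hence $F_v=G(v+U)$, and it suffices to consider points $x=v+u$ in the chart. The tangent space at such a point is $\fm(v+u)+U$. It lies in $c^\perp$ by (\ref{fbu}), and equals $c^\perp$ by dimension. Finally, $|b|\le|y|$ because $y\in Gb$.
\end{pf}

\subsection{Nearby Cycles}

Let $\lambda=f(v)\in Q^{reg}$, and consider the cone
$$C_v=\{(tx,t)\mid x\in F_v,\ t\in\C^*\}\subset V\times\C .$$
As in [Gr1, Section 3.1], the nearby cycles sheaf of $f$ is $P_\lambda=\psi_t\,\C_{C_v}[n]$. It is a $\C^*$-conic perverse sheaf on $V$, supported on $E$. The monodromy action comes from varying $\lambda$, which we now make precise.

We use $v\in c^{reg}$ as a local coordinate on $Q^{reg}$. Note that $|v|$ depends only on $f(v)$. Let
$$X=\{(x,t,v)\mid t>0,\ x\in F_{tv}\}\subset V\times\R\times Q^{reg}.$$
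Let $j$ and $i$ be the inclusions of $\{t>0\}$ and $\{t=0\}$ into $V\times\R\times Q^{reg}$. Define
$$M=j_!\C_X,\qquad \cP=i^*j_*\C_X[n]\cong i^!M[n+1].$$

\begin{prop}\label{family}
(i) Every point $(x,t,v;\,y,\tau,\eta)$ of $\MS(M)$ or $\MS(j_*\C_X)$ satisfies
\begin{equation}\label{ss}
f(x)=f(tv),\qquad y\in Y,\qquad x\perp\fg y,\qquad|\eta|\le t\,|y|.
\end{equation}
If $t\neq0$, it also satisfies $|\tau|\le|v|\,|y|$.

(ii) Locally on $Q^{reg}$, the sheaf $\cP$ is a pull-back from $V$. Its restriction to $V\times\{\lambda\}$ is $P_\lambda$.
\end{prop}
\begin{pf}
(i) Over $t>0$, both micro-supports lie in the conormal bundle of $X$. Let $(y,\tau,\eta)$ be normal to $X$ at $(x,t,v)$. Then $y$ is normal to $F_{tv}$, so Lemma \ref{fiber} gives $x=g(tv+u)$ and $y=(g^\dagger)^{-1}b$. The points $(g(t'v'+u),t',v')$ lie in $X$. Differentiating in $t'$ and $v'$, we get
$$\tau=-\re\ip vb,\qquad\eta=-tb .$$
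This proves the claim for $t>0$. The conditions (\ref{ss}) are closed and do not involve $\tau$, so they persist at $t=0$ by (S4).

(ii) The sheaf $i_*\cP[-n]$ is the cone of $M\to j_*\C_X$, and is supported on $t=0$. So $\eta=0$ on its micro-support, and (S2) gives the first claim. By (\ref{ss}) and (S3), the restriction of $j_*\C_X$ to $V\times\R\times\{\lambda\}$ is a shifted $!$-restriction, and so it commutes with $j_*$. Thus $\cP|_{V\times\{\lambda\}}$ is obtained by applying $i^*j_*[n]$ to the constant sheaf on $C_v\cap\{t\in\R_{>0}\}$. This is $P_\lambda$, since by the Milnor fibration theorem nearby cycles may be computed along the positive real axis.
\end{pf}

Parallel transport in $\cP$ defines the {\em monodromy action} $\mu:B_W\to\Aut(P_\lambda)$ of the braid group $B_W=\pi_1(Q^{reg},\lambda)$. This is the monodromy in the family $\{P_\lambda\}$ considered in [Gr1], [Gr3] and [GVX].

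\section{The Main Theorem}

A reflection $\sigma\in W$ of order $n_\sigma$ is {\em primitive} if it generates the pointwise stabilizer of its hyperplane $c_\sigma$ and has the eigenvalue $e^{2\pi i/n_\sigma}$. We write $\hat\sigma\in B_W$ for a loop that approaches a generic point of $f(c_\sigma)$, goes once counterclockwise around $f(c_\sigma)$, and returns the way it came.

\begin{thm}\label{main}
Let $G\,|\,V$ be a polar representation. Fix $\lambda\in Q^{reg}$, put $P=P_\lambda$, and let $A=\End(P)$ be its algebra of endomorphisms as a perverse sheaf.

(i) There is a local system $\cL$ of rank $|W|$ on $(V^*)^{rs}$ such that $\pF P\cong\IC((V^*)^{rs},\cL)$.

(ii) The homomorphism $\mu:\C[B_W]\to A$ is surjective, and $\dim A=|W|$.

(iii) For each primitive reflection $\sigma$, the monic minimal polynomial of $\mu(\hat\sigma)$ lies in $\Z[z]$ and has degree $n_\sigma$.

(iv) For each $l\in(V^*)^{rs}$, there is an isomorphism of left $A$-modules $\chi:\cL_l\to A$.

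(v) Under $\chi$, the holonomy of $\cL$ is right multiplication through a multiplicative map $\rho:\pi_1((V^*)^{rs},l)\to A^\circ$, where $A^\circ$ is the opposite algebra. The image of $\rho$ spans $A^\circ$.
\end{thm}

\begin{rmk}
{\em In [Gr1], the representation is assumed visible or of rank one so that $E$ has a stratification satisfying Thom's ${\rm A}_f$ condition, which is used to define $\mu$. The extension to all polar representations is anticipated in [Gr1, Section 3.3], conditionally on the existence of such a stratification. Here the inequality $|\eta|\le t|y|$ in (\ref{ss}) takes its place.}
\end{rmk}

\section{Proof of the Main Theorem}

\subsection{The Fourier Transform and Half-Spaces}

The transform $M^\wedge$ is taken in the variables $(x,t)$, and lives on the space of triples $(y,\tau,v)$. By (F1) and Proposition \ref{family}, over the open set $\{|\tau|>|v||y|\}$ every covector $(-x,-t,\eta)$ of $\MS(M^\wedge)$ satisfies
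\begin{equation}\label{far}
t=0,\qquad\eta=0,\qquad x\in E,\qquad y\in Y,\qquad x\perp\fg y .
\end{equation}
In particular, $M^\wedge$ is locally constant in $\tau$ on this set.

\begin{prop}\label{half}
(i) The sheaf $M^\wedge$ vanishes where $\tau>|v||y|$.

(ii) Let $s>0$, and let $p$ be the projection $(x,y,v)\mapsto(y,v)$. Over $\{|v||y|<s\}$ we have
$$\cP^\wedge\;\cong\; M^\wedge|_{\tau=-s}\,[n+1]\;\cong\; p_!\,\C_{\{x\in F_v,\ \re\ip xy\le s\}}\,[n].$$

(iii) The sheaf $\cP^\wedge$ is supported on $Y\times Q^{reg}$, and its cohomology sheaves are locally constant on $V^{rs}\times Q^{reg}$.
\end{prop}
\begin{pf}
Write the points of $X$ as $(tx,t,v)$ with $x\in F_v$. The inequality in the definition of $M^\wedge$ becomes $\re\ip xy+\tau\le0$, which does not involve $t$. Integrating over $t>0$ contributes a shift $[-1]$. This gives the second isomorphism in (ii), for all real $s$ and all $(y,v)$.

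(i) Let $l=\ip{\cdot}{y}:F_v\to\C$. Up to a shift, the stalk of $M^\wedge$ at $(y,\tau,v)$ is the compactly supported cohomology of the closed half-plane $\{\re z\le-\tau\}$ with coefficients in $l_!\C_{F_v}$. These coefficients are locally constant outside a finite set, so the stalk vanishes for $\tau\gg0$. By local constancy in $\tau$, it vanishes for all $\tau>|v||y|$.

(ii) Let $\pi$ be the projection along $\tau$. By (F2), we have $\pi_*M^\wedge\cong\cP^\wedge[-n-1]$. We also have $\pi_!M^\wedge=0$, because $i^*M=0$. Over $\{|v||y|<s\}$, consider the triangle
$$(M^\wedge)_{\{\tau>-s\}}\to M^\wedge\to(M^\wedge)_{\{\tau\le-s\}}\xrightarrow{+1}.$$
The third term is constant along closed half-lines, so $\pi_!$ kills it. Therefore $\pi_!$ kills the first term. By (i), $\pi$ is proper on the support of the first term, so $\pi_*$ kills it as well. Hence $\pi_*M^\wedge\cong\pi_*\big((M^\wedge)_{\{\tau\le-s\}}\big)\cong M^\wedge|_{\tau=-s}$.

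(iii) The claim about the support follows from (ii) and (\ref{far}). By (S1), it remains to show that if $y\in V^{rs}$ in (\ref{far}), then $x$ is normal to $V^{rs}$ at $y$. Replacing $(x,y)$ by $(gx,(g^\dagger)^{-1}y)$, we may assume that $y\in c$. Then $x\perp\fg y=\fg c$, so $x=b+u$ with $b\in c$ and $u\in U$. Since $f(b)=f(x)=f(0)$, we get $b=0$. Thus $x$ lies in the normal space $U$.
\end{pf}

\subsection{A Distance Function}

Fix a compact set $\Omega\subset c^{reg}$, and a number $s$ with $s>|v||a|$ for all $v,a\in\Omega$. For such $v,a$ and for $\epsilon\ge0$, consider the function
$$h_\epsilon:F_v\to\R,\qquad h_\epsilon(x)=\tfrac\epsilon2|x|^2-\re\ip xa .$$
If $\epsilon>0$, it is proper, being $\frac\epsilon2|x-a/\epsilon|^2$ plus a constant.

\begin{lemma}\label{morse}
For all sufficiently small $\epsilon>0$, uniformly in $v,a\in\Omega$, the critical points of $h_\epsilon$ in $\{h_\epsilon\ge-s\}$ are exactly the points of $Wv$. They are nondegenerate of index $m$, with values
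\begin{equation}\label{values}
h_\epsilon(wv)=\tfrac\epsilon2|v|^2-\re\ip{wv}{a}>-s .
\end{equation}
\end{lemma}
\begin{pf}
A point $x$ is critical if and only if $y=a-\epsilon x$ is normal to $F_v$ at $x$. This holds at the points of $Wv$, where the normal space is $c$, and (\ref{values}) is clear.

Conversely, let $x$ be critical with $h_\epsilon(x)\ge-s$. Since $h_\epsilon(x)=-\frac\epsilon2|x|^2-\re\ip xy$, the inequality (\ref{bound}) gives
$$|\epsilon x|^2\le2\epsilon\,\big(s+|v||a|+|v||\epsilon x|\big).$$
So $|y-a|=O(\sqrt\epsilon)$. As $y\in V^s$, Lemma \ref{chart} gives $y=e^{\xi_0}b$ with $(\xi_0,b)\in\fm\times c$ close to $(0,a)$. For $b$ near $a$, the function $\xi\mapsto|e^\xi b-a|^2$ is strictly convex on a fixed small ball in $\fm$, because for $b=a$ its quadratic part at $0$ is $|\xi a|^2$. This function is critical at $0$, since $a-b\perp\fg b$. It is also critical at $\xi_0$, since $a-y=\epsilon x\perp\fg y$. Hence $\xi_0=0$. So $y\in c$, and $x\in c\cap F_v=Wv$.

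It suffices to compute the Hessian at $v$. In the chart $(\xi,u)\mapsto e^\xi(v+u)$ on $F_v$, twice the quadratic part of $h_\epsilon$ is
$$\epsilon|u|^2+\epsilon|\xi v|^2-\re\ip{\xi^2v}{a-\epsilon v}.$$
There is no mixed term, because $\xi v\perp u$ and $\xi u\perp c$. The complex bilinear form $\ip{\xi\xi'v}{a}=\ip{\xi'v}{\xi^\dagger a}$ on $\fg$ is symmetric, as $[\xi,\xi']v\perp a$. Its kernel is $\fg_v$, as $\fg a=\fg c$. So its real part has signature $(m,m)$ on $\fm$. For small $\epsilon>0$, the Hessian therefore has signature $(m,m)$ on $\fm$ and is positive definite on $U$. All the choices are uniform by the compactness of $\Omega$.
\end{pf}

Fix such a small $\epsilon$, and write $h=h_\epsilon$. Define
$$Z(v,a)=F_v\cap\{h\ge-s\},\qquad H(v,a)=H_m\big(Z(v,a),\partial Z(v,a);\Z\big).$$
By Morse theory [Mi], $Z(v,a)$ is obtained from its boundary, up to homotopy, by attaching $|W|$ cells of dimension $m$. So $H(v,a)$ is free of rank $|W|$, and the relative homology vanishes in other degrees. The function $h$ is proper, and $-s$ and all large numbers are regular values. Hence, by Ehresmann's theorem, the manifolds $Z(v,a)$ form a fiber bundle along any smooth path in $\Omega\times\Omega$. This defines a parallel transport of the groups $H(v,a)$.

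\begin{cor}\label{stalk}
On $V^{rs}\times Q^{reg}$ we have $\cP^\wedge[d]\cong\bL[m+r]$, where $\bL$ is a local system of rank $|W|$. For $v,a\in\Omega$, the fiber of $\bL$ at $(a,f(v))$ is $H(v,a)\otimes\C$, compatibly with parallel transport.
\end{cor}
\begin{pf}
By Proposition \ref{half}(ii), the stalk cohomology of $\cP^\wedge[-n]$ at $(a,f(v))$ is $H^*_c(\{h_0\ge-s\})$. The closed sets $\{h_\delta\ge-s\}$ decrease to $\{h_0\ge-s\}$ as $\delta\downarrow0$, so this group is the direct limit of the groups $H^*_c(\{h_\delta\ge-s\})$.

For $0<\delta<\epsilon$, the difference $\{h_\epsilon\ge-s\}\setminus\{h_\delta\ge-s\}$ is the disjoint union of the compact regular level sets $\{h_e=-s\}$, for $e\in(\delta,\epsilon]$. It is thus a fiber bundle over a half-open interval, and its compactly supported cohomology is zero. So all maps in the direct system are isomorphisms. Together with Lefschetz duality, this gives
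$$H^k_c(\{h_0\ge-s\})\;\xleftarrow{\ \sim\ }\;H^k_c(Z(v,a))\;\cong\;H_{2n-k}\big(Z(v,a),\partial Z(v,a);\C\big).$$
The first map is restriction to a closed subset, so over any path in $\Omega\times\Omega$ it comes from a morphism of sheaves. Both maps therefore respect parallel transport. The groups vanish unless $k=2n-m$, which corresponds to degree $-(m+r)$ of $\cP^\wedge[d]$. We conclude by Proposition \ref{half}(iii), since $V^{rs}\times Q^{reg}$ is connected.
\end{pf}

Let $\cL$ be the restriction of $\bL$ to $V^{rs}\times\{\lambda\}$. The monodromy of $\bL$ in the direction of $Q^{reg}$ is the action on $\cL$ induced by $\mu$.

\subsection{The Intersection Homology Property}

In this section $v$ is fixed, with $f(v)=\lambda$, and $M$ is restricted to this value of $v$. Put $B_s=\{y\in V\mid|v||y|<s\}$.

\begin{prop}\label{simple}
There is a simple perverse sheaf $S$ on $V\times\C$ whose restriction to $B_s\times\{\re\tau<-s\}$ is isomorphic to $\pF P|_{B_s}\boxtimes\C[1]$, for every $s>0$.
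\end{prop}
\begin{pf}
Let $\cK$ be the rank one local system on $C_v\cong F_v\times\C^*$ that is pulled back from $\C^*$ and has monodromy $\zeta$. Let $J:C_v\to V\times\C$ be the inclusion. The restriction of $J_*\cK[n+1]$ to $t=0$ is the cone of $\zeta T-1:P\to P$, where $T$ is the monodromy of $\psi_t$. Since $\End(P)$ is finite-dimensional, we can choose $\zeta\in\C^*$ so that $\zeta T-1$ is invertible. Then
$$N=J_!\cK[n+1]=J_*\cK[n+1]$$
is the intermediate extension of a rank one local system on a smooth connected variety. So $N$ is a simple $\C^*$-conic perverse sheaf. By (F3), so is $S=\pF N=N^\wedge[d+1]$.

If $(y,\tau)$ is normal to $C_v$ at $(tx,t)$, then $y$ is normal to $F_v$ at $x$, and $\ip xy+\bar\tau=0$. Hence $|\tau|\le|v||y|$ by (\ref{bound}). Thus every point of $\MS(N)$ with $|\tau|>|v||y|$ has $t=0$. By (F1) and (S2), the restriction of $N^\wedge$ to $B_s\times\{\re\tau<-s\}$ is the pull-back of a sheaf $R$ on $B_s$.

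To identify $R$, apply (F2) to the real hyperplane $V\times\R\subset V\times\C$. The transposed map is $\pi'(y,\tau)=(y,\re\tau)$, and we get
$$\pi'_!N^\wedge[1]\cong(N|_{V\times\R})^\wedge .$$
Restrict this to $B_s\times\{-2s\}$. The left side becomes $R$, since $N^\wedge$ is constant along the real lines over which we integrate. On the right, $N|_{V\times\R}$ is the direct sum of $M[n+1]$ and its image under $(x,t)\mapsto(-x,-t)$. By Proposition \ref{half}(ii), the first summand contributes $P^\wedge$. The stalks contributed by the second are those of $M^\wedge[n+1]$ at the points $(-y,2s)$, and these vanish by Proposition \ref{half}(i). So $R\cong P^\wedge|_{B_s}$.
\end{pf}

We can now prove part (i) of Theorem \ref{main}. By Proposition \ref{half}(iii) and Corollary \ref{stalk}, the support of $\pF P$ is $Y$. The support of $S$ is irreducible, and it agrees with $Y\times\C$ on an open set that meets both. So it equals $Y\times\C$. Being simple, $S$ is the intermediate extension of its restriction to $V^{rs}\times\C$.

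The stalk and costalk conditions that characterize an intermediate extension are local in the classical topology. They are also unaffected by a product with $\C[1]$ on a half-plane. So $\pF P$ satisfies them on every $B_s$, and $\pF P\cong\IC(V^{rs},\cL)$.

\begin{rmk}
{\em The sheaf $P$ need not be semisimple; it is not for $f(x_1,x_2)=x_1x_2$. This is consistent with Proposition \ref{simple}, because simplicity is not local in the classical topology.}
\end{rmk}

\subsection{A Cyclic Vector}

We return to the setting of Section 4.2. Only finitely many paths in $c^{reg}$ will be used, and we take $\Omega$ large enough to contain them.

Let $x\in Wv$. Call a class in $H(v,a)$ a {\em thimble at $x$} if it is represented by a relative cycle $D+D'$ of the following kind: $D$ is a small oriented embedded $m$-disc on which $h$ has a unique, nondegenerate maximum at the center $x$, and $D'$ is a chain in $\{h<h(x)\}$. We need two properties of thimbles.

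\begin{itemize}
\item[(T1)] Each $x\in Wv$ has a thimble $e_x$, and any such choices form a basis of $H(v,a)$. The thimbles at $x$ are exactly the classes $\pm e_x+\sum_{h(x')<h(x)}k_{x'}e_{x'}$, with $k_{x'}\in\Z$.

\item[(T2)] Under a sufficiently small change of $(v,a)$, a thimble at $wv$ is transported to a thimble at the new position of $wv$.
\end{itemize}

For (T1), filter $Z(v,a)$ by the sublevel sets of $h$. The relative homology across a critical level is concentrated in degree $m$, and the discs $D$ at that level form a basis of it. So all connecting maps vanish, which gives the claim. For (T2), trivialize the family $Z(v,a)$ locally so that the critical points stay fixed. The conditions on $D$ and $D'$ are preserved by a $C^2$-small change of $h$ that keeps $x$ critical.

Choose $a\in c^{reg}$ with $f(a)=\lambda$. Then $\cL_a=H(a,a)\otimes\C$. Since $W$ acts unitarily, $\re\ip{wa}{a}<|a|^2$ for $w\ne1$. By (\ref{values}), $a$ is the unique lowest critical point in $Z(a,a)$. Let $u_0\in H(a,a)$ be a thimble at $a$.

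\begin{lemma}\label{segment}
Let $(v_\theta,a_\theta)$, $0\le\theta\le1$, be a linearly parametrized segment in $\Omega\times\Omega$ that starts at $(a,a)$ and has one coordinate constant. Then the transport of $u_0$ to $H(v_\theta,a_\theta)$ is a thimble at $v_\theta$, for every $\theta$.
\end{lemma}
\begin{pf}
For $w\neq1$, the difference of critical values
$$\Delta_w(\theta)=h(wv_\theta)-h(v_\theta)=\re\ip{v_\theta-wv_\theta}{a_\theta}$$
is an affine function of $\theta$, and it is positive at $\theta=0$. So once it is negative, it stays negative.

By (T2), the assertion holds on an open set of $\theta$ containing $0$. Suppose it holds on $[0,\theta_1)$. Choose thimbles $e_w$ at the points $wv_{\theta_1}$. By (T2), they remain thimbles at some $\theta<\theta_1$. By (T1) at this $\theta$, the transport of $u_0$ equals
$$\pm e_1+\sum_{\Delta_w(\theta)<0}k_we_w .$$
Every $w$ in the sum also has $\Delta_w(\theta_1)<0$. By (T1) at $\theta_1$, the assertion holds at $\theta_1$.
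\end{pf}

\begin{prop}\label{cyclic}
The orbit of $u_0$ under the monodromy action of $B_W$ spans $\cL_a$. So does its orbit under the holonomy action of $\pi_1(V^{rs},a)$.
\end{prop}
\begin{pf}
Choose $v$ so that the segments $[a,wv]$, $w\in W$, all lie in $c^{reg}$. This holds for every $v$ outside a finite union of real hyperplanes.

First transport $u_0$ along the segment from $(a,a)$ to $(wv,a)$. By Lemma \ref{segment}, we obtain a thimble at $wv$ in $H(wv,a)=H(v,a)$. As $w$ varies, these thimbles form a basis. Carrying them back along $[v,a]$ gives a basis
\begin{equation}\label{basis}
\{\mu(\beta_w)u_0\}_{w\in W}
\end{equation}
of $\cL_a$, where $\beta_w\in B_W$ is the loop $f([a,wv])$ followed by $f([v,a])$.

Next transport $u_0$ along the segment from $(a,a)$ to $(a,wv)$. We obtain a thimble at $a$ in $H(a,wv)$. Since $K$ is connected, Lemma \ref{fiber}(i) provides a path $k_\theta$ in $K$ from $1$ to an element $k_1$ inducing $w^{-1}$. Continue along the path $k_\theta wv$, which leads from $wv$ to $v$ inside $V^{rs}$. The maps $k_\theta$ trivialize the family of sets in Proposition \ref{half}(ii) along this path, so the transport is induced by $k_1$. As $k_1$ is unitary, it carries the function $h$ for $(a,wv)$ to the function $h$ for $(a,v)$. The result is therefore a thimble at $w^{-1}a$ in $H(a,v)$. These thimbles again form a basis, which we carry back to $\cL_a$ along $[v,a]$.
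\end{pf}

\subsection{The Endomorphism Algebra}

Both the Fourier transform and intermediate extension are fully faithful. So part (i) identifies $A$ with $\End(\cL)$, the commutant of the holonomy in $\End(\cL_a)$. Consider the map of left $A$-modules
\begin{equation}\label{ev}
A\to\cL_a,\qquad\alpha\mapsto\alpha u_0 .
\end{equation}
It is injective, because $u_0$ is cyclic for the holonomy. Its restriction to $\mu(\C[B_W])$ is surjective, because $u_0$ is cyclic for the monodromy. Hence it is bijective and $\mu(\C[B_W])=A$. This proves (ii). It also proves (iv) for $l=a$, with $\chi$ the inverse of (\ref{ev}).

The holonomy along a loop $\gamma$ is an endomorphism of the left module $A$, so it is right multiplication by $\rho(\gamma)=\chi(\gamma u_0)$. The map $\rho$ is then multiplicative into $A^\circ$, and its image spans $A^\circ$ by Proposition \ref{cyclic}. This proves (v) for $l=a$. Parallel transport in the connected manifold $V^{rs}$ gives (iv) and (v) for every $l$.

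It remains to prove (iii). The algebra $A$ acts faithfully on $\cL_a$, and $\mu(\hat\sigma)$ preserves the lattice $H(a,a)$. So its minimal polynomial has integer coefficients.

To find the degree, take a point $b\in c_\sigma$ whose stabilizer in $W$ is $\langle\sigma\rangle$, and a small ball $B\subset c$ centered at $b$. Parallel transport allows us to move the base point $\lambda$. We may thus assume that $a\in B\setminus c_\sigma$, and that $\hat\sigma$ is a generator of the infinite cyclic group $\pi_1(f(B\setminus c_\sigma),\lambda)$.

We have $\re\ip{wb}{b}<|b|^2$ for $w\notin\langle\sigma\rangle$. So, by (\ref{values}), for $v\in B\setminus c_\sigma$ the $n_\sigma$ critical points $\sigma^kv$ lie strictly below all the others. By (T1) and (T2), the thimbles at these points span a space of dimension $n_\sigma$ which is parallel along $\hat\sigma$. This space contains $u_0$, so
$$\dim\C[\mu(\hat\sigma)]\,u_0\le n_\sigma .$$
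On the other hand, we may take $v\in B$ in the proof of Proposition \ref{cyclic}. For $w\in\langle\sigma\rangle$, the loop $\beta_w$ then lies in $f(B\setminus c_\sigma)$, so it is a power of $\hat\sigma$. The finite-dimensional algebra $\C[\mu(\hat\sigma)]$ contains $\mu(\hat\sigma)^{-1}$. Thus $\C[\mu(\hat\sigma)]\,u_0$ contains $n_\sigma$ members of the basis (\ref{basis}). Since (\ref{ev}) is injective, $\dim\C[\mu(\hat\sigma)]=n_\sigma$. This proves (iii), and completes the proof of Theorem \ref{main}.\hfill$\Box$

\end{document}
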